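\documentclass[reqno]{amsart}
\usepackage{amssymb,xcolor,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\HH}{\mathcal{H}_0}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\hw}{hw}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ent}{Ent}
\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Hydrodynamics of SCA using rigged configurations]{Generalized hydrodynamics of soliton cellular automata using rigged configurations}
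\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the soliton cellular automata of every nonexceptional affine type obey generalized hydrodynamics on the Euler scale, for arbitrary Kirillov--Reshetikhin crystals, arbitrary initial profiles, and all times.
In types $A_n^{(1)}$ and $D_n^{(1)}$, we also prove that slowly varying product measures with strictly dominant fugacity evolve into local generalized Gibbs ensembles.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The box-ball system of Takahashi and Satsuma~\cite{TS90} is a deterministic rule for moving balls along a row of boxes, under which every finite state breaks up into solitons.
It is the first member of a large family of soliton cellular automata (SCA), whose sites and carriers are Kirillov--Reshetikhin (KR) crystals and whose local rule is the combinatorial $R$-matrix~\cite{FOY00,HKT00}.
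In higher rank, a soliton has internal degrees of freedom, and these change in collisions.

Rigged configurations are action-angle variables for these systems~\cite{KOSTY06}.
Liu and Scrimshaw~\cite{LS19} used them to treat the scattering of well separated solitons uniformly, and they identified the phase shift with a change in a vacancy number.
The bijection that their approach requires is available in all nonexceptional types~\cite{KSS02,OSSS17,OSS18}.

At positive density the solitons never separate, and one asks instead for the large-scale law of motion.
The expected answer is the kinetic equation of Zakharov~\cite{Zak71} and El~\cite{El03}, now part of generalized hydrodynamics (GHD)~\cite{BCDF16,CDY16}.
GHD makes two predictions.
The first is that the densities of Bethe strings satisfy a closed system of conservation laws, with velocities determined by the phase shifts.
The second is that the system is locally described by a generalized Gibbs ensemble (GGE).
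Hydrodynamic limits of this kind have been proved for few interacting models, notably hard rods~\cite{BDS83} and, very recently, the Toda lattice~\cite{AN26}.

For SCA, the closest earlier result is due to Croydon and Sasada~\cite{CS21}.
Using the slot decomposition of~\cite{FNRW21}, they proved the first prediction for the one-color box-ball system on a half-line, assuming bounded soliton lengths and a restriction on the densities.
They left open unbounded lengths and the two-sided lattice~\cite[Remark~1.2]{CS21}, as well as the convergence of local observables.
Fluctuations of tagged solitons in the one-color system were obtained in~\cite{OlSaSu24}.
Kuniba, Lyu, and Okado~\cite{KLO18} found the equilibrium string densities in type $A_n^{(1)}$.
Kuniba, Misguich, and Pasquier~\cite{KMP20,KMP21} used GHD to predict that a domain wall evolves into a series of plateaux.
To our knowledge, no hydrodynamic limit has been proved for an SCA of rank at least two.
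It is pointed out in~\cite{MSSS24} that the slot decomposition has no known colored analog.

We prove the first prediction for all nonexceptional types and all choices of site and carrier crystals (Theorem~\ref{thm:limit} and Corollary~\ref{cor:all_types}).
On the half-line, the only hypothesis on the initial states is that their string densities converge.
We need no smoothness, randomness, bound on the density, or bound on the soliton lengths.
The limit is the unique weak solution of the GHD equations.
The two-sided lattice is covered under a nondegeneracy condition, which cannot be dropped.
We then prove the second prediction in types $A_n^{(1)}$ and $D_n^{(1)}$, for finite carriers and slowly varying product measures with strictly dominant fugacity (Theorem~\ref{thm:local_equilibrium}).
For a domain wall, this gives the predicted plateaux and identifies the state on each of them.

Our method does not require locating individual solitons.
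Cut a state at an arbitrary point, and record a multiplicity $m$ and the matching vacancy number $p$ of the piece to the right of the cut.
We show that $(m,p)$ lies within a bounded distance of the staircase formed by the riggings of the whole state (Theorem~\ref{thm:staircase}).
The staircase is invariant under the $R$-matrix, so the same curve constrains every point of space-time.
These constraints determine the solution because the Cartan matrix is positive definite.
The use of hole counts as coordinates in which the motion is free goes back to~\cite{BDS83,DSY18,FNRW21,CS21}, and a related formulation of GHD by height functions is in~\cite{HD24}.
Our proof of local equilibrium compares the microscopic entropy with the Yang--Yang entropy~\cite{YY69}, in the spirit of~\cite{Yau91,Kos01}.

The sections are arranged as follows.
Section~\ref{sec:background} recalls KR crystals, SCA, and rigged configurations.
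Section~\ref{sec:strings} contains the microscopic estimates.
Section~\ref{sec:hydro} proves the hydrodynamic limit, and Section~\ref{sec:GGE} proves local equilibrium.
Section~\ref{sec:summary} lists what is covered and what is not.

\section{Background}
\label{sec:background}

Except in Corollary~\ref{cor:all_types}, the affine algebra $\g$ is of type $A_n^{(1)}$ or $D_n^{(1)}$.
Let $\g_0$ be its classical subalgebra, with index set $I_0$, simple roots $\overline{\alpha}_a$, and Cartan matrix $A$.
The matrix $A$ is symmetric and positive definite, and $A^{-1}$ has nonnegative entries.
We write $a \sim a'$ for adjacent nodes of $I_0$.
Our conventions for crystals are those of~\cite{LS19}; in particular, tensor products are ordered oppositely to Kashiwara's.

For a sequence $(g_{\ell})_{\ell \geq 1}$, set $g_0 = 0$ and $(\Box g)_{\ell} = 2g_{\ell} - g_{\ell-1} - g_{\ell+1}$.
Summing twice shows that
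\begin{equation}
\label{eq:inversion}
g_{\ell} = \sum_{k \geq 1} \min(\ell,k) (\Box g)_k \qquad \text{whenever } g_{k+1} - g_k \to 0.
\end{equation}

\subsection{Kirillov--Reshetikhin crystals}

Let $B^{r,s}$ be the KR crystal of \defn{width} $s$ at the node $r$; see~\cite{FOS09}.
A \defn{word} is an element of a tensor product of KR crystals.
The maximal element of such a product is denoted by $u$.
For a word $c$, define the \defn{ball numbers} $d^{(a)}(c) \geq 0$ by the equality of classical weights
\[
\wt(c) = \wt(u) - \sum_{a \in I_0} d^{(a)}(c)\, \overline{\alpha}_a .
\]
Let $\hw(c)$ be the highest weight element of the classical component of $c$.
Throughout, highest weight refers to $\g_0$.
By the tensor product rule, $\hw(c' \otimes c)$ has the form $c'' \otimes \hw(c)$.

Let $R$ be the combinatorial $R$-matrix, $H$ the local energy, and $D$ the energy, normalized as in~\cite[Sec.~2.1]{LS19}.
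The map $R$ is a crystal isomorphism, and it is the identity on $B^{r,s} \otimes B^{r,s}$.
The functions $H$ and $D$ are constant on classical components.
Given $v \in B^{r,s}$ and a word $c$, move $v$ to the right through the factors of $c$ by $R$-matrices, so that $v \otimes c \mapsto \widetilde{c} \otimes \widetilde{v}$.
Let $H(v;c)$ be the sum of the local energies of these crossings.
The definition of $D$ gives
\begin{equation}
\label{eq:energy_recursion}
D(v \otimes c) = D(c) + H(v;c) + D(\widetilde{v}).
\end{equation}

\subsection{Soliton cellular automata}

Fix two nonempty tensor products of KR crystals, the \defn{site crystal} $B$ and the \defn{carrier crystal} $B'$.
Let $\Omega$ be the quadrant $\RR_{\geq 0}^2$ or the half-plane $\RR \times \RR_{\geq 0}$, with points $z = (x,t)$.

\begin{dfn}
An \defn{evolution} on $\Omega$ labels each lattice edge $(x-1,t) \to (x,t)$ in $\Omega$ by some $b_x^t \in B$, and each edge $(x,t+1) \to (x,t)$ by some $v_x^t \in B'$, so that
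\[
R(b_{x+1}^t \otimes v_x^t) = v_{x+1}^t \otimes b_{x+1}^{t+1}
\]
on every unit square.
The \defn{state} at time $t$ is $b^t = \cdots \otimes b_2^t \otimes b_1^t \otimes \cdots$.
\end{dfn}

On the quadrant, the initial state and the incoming carriers $v_0^t$ may be chosen freely, and they determine the evolution.
If $B' = B^{r,s}$ and every $v_0^t$ equals $u$, then $b^{t+1} = T_s(b^t)$ for the usual time evolution $T_s$.
The automata of~\cite{LS19} are the case $B = B^{r,1}$.
Evolutions on the half-plane include those of the two-sided and periodic automata.

Write $(x,t) \preceq (x',t')$ if $x \leq x'$ and $t \geq t'$.
For lattice points $z \preceq z'$, a directed path from $z$ to $z'$ gives a word by writing its labels from right to left.
Any two such words are related by $R$-matrices.
We write $[z,z']$ for any one of them.

\subsection{Rigged configurations}

We call $i = (a,\ell) \in \HH := I_0 \times \ZZ_{>0}$ a \defn{species}, and use $X_i$ and $X_{\ell}^{(a)}$ interchangeably.
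In an estimate involving $i$, the letter $\ell$ always denotes its second coordinate.
For a tensor product of KR crystals, let $\lambda_{\ell}^{(a)}$ be the sum of $\min(\ell,s)$ over its factors of the form $B^{a,s}$.
Let $\nu = (\nu^{(a)})_{a \in I_0}$ be a tuple of partitions, where $\nu^{(a)}$ has $m_{\ell}^{(a)}$ rows of length $\ell$.
Define the \defn{charges} and \defn{vacancy numbers} by
\begin{equation}
\label{eq:vacancy}
E_{\ell}^{(a)} = \sum_{k} \min(\ell,k)\, m_k^{(a)},
\qquad
p_{\ell}^{(a)} = \lambda_{\ell}^{(a)} - \sum_{a'} A_{aa'} E_{\ell}^{(a')}.
\end{equation}
In short, $m = \Box E$ and $p = \lambda - AE = \lambda - Km$, where
\[
K_{(a,\ell),(a',k)} = A_{aa'} \min(\ell,k).
\]
A (highest weight) \defn{rigged configuration} consists of a $\nu$ with all $p_i \geq 0$, together with a multiset of $m_i$ integers in $[0,p_i]$ for each $i$.
These integers are the \defn{riggings}, and a row with its rigging is a \defn{string}.
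A string of species $i$ with rigging $J$ has \defn{corigging} $p_i - J$.
It is \defn{singular} if its corigging is $0$.

There is a bijection $\Phi$ from rigged configurations to highest weight words, under which $\lvert \nu^{(a)} \rvert$ becomes $d^{(a)}$.
For an arbitrary word $c$, put $\rc(c) = \Phi^{-1}(\hw(c))$, and let $E_i(c)$, $m_i(c)$, $p_i(c)$ refer to $\rc(c)$.
We need the following known properties, the last three of which come from the recursive definition of $\Phi$.

\begin{thm}[{\cite{KSS02,Sch05,OSSS17}; see also~\cite{OSS18}}]
\label{thm:known}
\leavevmode
\begin{enumerate}[{\rm (1)}]
\item Applying an $R$-matrix to $c$ does not change $\rc(c)$.
\item $D(c)$ equals $\frac{1}{2} \sum_{i,i'} K_{ii'} m_i m_{i'}$ plus the sum of all coriggings of $\rc(c)$.
\item If $c$ is highest weight, then $\rc(u \otimes c)$ and $\rc(c)$ have the same strings.
\item If $b \otimes c$ is highest weight, $b \in B^{r,s}$, and $s > 1$, then there is a highest weight word $b' \otimes b'' \otimes c$ with the same strings, where $b' \in B^{r,1}$ and $b'' \in B^{r,s-1}$.
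\item If $b \otimes c$ is highest weight and $b \in B^{r,1}$, then $\rc(c)$ is reached from $\rc(b \otimes c)$ through a bounded sequence of rigged configurations.
Each step adds boundedly many singular strings of length $1$, or removes boundedly many boxes from singular strings and makes the shortened strings singular.
The other riggings stay fixed, and the vacancy numbers change by bounded amounts.
All of these bounds depend only on $\g$.
For a spin node $r$, the steps are performed after doubling all lengths and riggings, and the result is halved.
\end{enumerate}
\end{thm}

Since $p \geq 0$ and $A^{-1}$ is nonnegative, we have $E \leq A^{-1}\lambda$.
Thus a word $c$ with $k$ factors satisfies
\begin{equation}
\label{eq:trivial_bounds}
0 \leq E_{\ell}^{(a)}(c) \leq \lvert \nu^{(a)} \rvert \leq d^{(a)}(c),
\qquad\qquad
E_{\ell}^{(a)}(c) = O(k\ell).
\end{equation}

\section{Strings}
\label{sec:strings}

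In this section, we relate the rigged configuration of a word to those of its pieces.
All constants, including those implied by $O(\cdot)$, depend only on $\g$.
In particular, they do not depend on the number of factors or on their widths.

We first observe that the strings of one species behave as a stack.

\begin{lemma}
\label{lemma:stack}
There is a constant $C_0$ such that the following holds for every species $i$ and every highest weight word $b \otimes c$ with $b \in B^{r,1}$.
We have $\lvert E_i(b \otimes c) - E_i(c) \rvert \leq C_0$.
Moreover, list the riggings of species $i$ in $\rc(b \otimes c)$ and in $\rc(c)$ in increasing order.
The two lists have a common initial segment that omits at most $C_0$ entries of each, and that contains every entry of the first list with corigging greater than $C_0$.
\end{lemma}

\begin{proof}
Adding or removing a box changes $E_i$ by at most $1$, so the first claim follows from Theorem~\ref{thm:known}(5).
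A singular string has the largest rigging of its species.
Hence each step deletes and appends a bounded number of entries at the end of the list.
Take the initial segment consisting of the original entries that are never deleted.
A deleted entry equals the vacancy number at the time of its deletion, which is within a bounded distance of $p_i(b \otimes c)$.
For a spin node, apply the same argument to the doubled strings.
\end{proof}

The next lemma says that a carrier measures a charge, whatever its initial content.
For the empty carrier, an exact identity of this kind is well known; see~\cite{KOSTY06,LS19}.

\begin{lemma}
\label{lemma:carrier}
For $i = (a,\ell)$, every $v \in B^{a,\ell}$, and every word $c$, we have
\[
H(v;c) = E_i(c) + O(\ell^2).
\]
\end{lemma}

\begin{proof}
For a word in $B^{a,\ell}$ or $B^{a,\ell} \otimes B^{a,\ell}$, the number of boxes and the vacancy numbers are $O(\ell)$.
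So its energy is $O(\ell^2)$ by Theorem~\ref{thm:known}(2).
By~\eqref{eq:energy_recursion}, we also have $H = O(\ell^2)$ on $B^{a,\ell} \otimes B^{a,\ell}$.

Let $u \in B^{a,\ell}$ be the maximal element, and let $w$ be a highest weight word.
Passing from $w$ to $u \otimes w$ keeps the strings, raises $p_k^{(a)}$ by $\min(\ell,k)$, and keeps the other vacancy numbers.
Therefore $D(u \otimes w) - D(w) = E_i(w)$, and~\eqref{eq:energy_recursion} yields
\begin{equation}
\label{eq:empty_carrier}
H(u;w) = E_i(w) + O(\ell^2).
\end{equation}

Both $H(v;c)$ and $E_i(c)$ are constant as $v \otimes c$ ranges over a classical component.
So we may assume that $w = v \otimes c$ is highest weight.
Since $R(u \otimes v) = u \otimes v$, we have $H(u;w) = H(u \otimes v) + H(v;c)$.
Hence $H(v;c) = E_i(v \otimes c) + O(\ell^2)$ by~\eqref{eq:empty_carrier}.
Finally, remove $v$ one column at a time using Theorem~\ref{thm:known}(4) and Lemma~\ref{lemma:stack}.
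This changes $E_i$ by at most $C_0 \ell$.
\end{proof}

\begin{prop}
\label{prop:additive}
For any words $c, c'$ and any $X \in \{E_i, m_i, p_i\}$, we have
\[
X(c' \otimes c) = X(c') + X(c) + O(\ell^2).
\]
\end{prop}

\begin{proof}
Suppose $u \in B^{a,\ell}$ becomes $v$ after moving through $c'$.
Then $H(u; c' \otimes c) = H(u;c') + H(v;c)$, and Lemma~\ref{lemma:carrier} gives the claim for $E_i$.
The other two cases follow from $m = \Box E$ and $p = \lambda - AE$, since $\lambda$ is additive.
\end{proof}

We come to our first main result, which says that the riggings record where the strings are.

\begin{thm}
\label{thm:staircase}
There is a constant $C$ with the following property.
Let $w = c' \otimes c$ be any word, cut at any place.
Let $n_i(y)$ be the number of strings of species $i$ in $\rc(w)$ whose rigging is at most $y$.
Then
\[
n_i\bigl(p_i(c) - C\ell^2\bigr) \leq m_i(c) \leq n_i\bigl(p_i(c)\bigr) + C\ell^2 .
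\]
\end{thm}

\begin{proof}
Replacing $w$ by $\hw(w)$ replaces $c$ by $\hw(c)$, so we may assume both are highest weight.
Repeatedly split the leftmost factor if its width exceeds $1$, and remove it otherwise.
This gives highest weight words $w = w_0, w_1, \dotsc, w_M = c$, each of the form $w_k = c_k \otimes c$.
Since $m_i(c_k)$ and $p_i(c_k)$ are nonnegative, Proposition~\ref{prop:additive} gives a constant $C_1$ such that
\[
m_i(w_k) \geq m_i(c) - C_1 \ell^2,
\qquad
p_i(w_k) \geq p_i(c) - C_1 \ell^2
\qquad (0 \leq k \leq M).
\]
Splitting does not change the strings, and Lemma~\ref{lemma:stack} applies to each removal.

A string of $\rc(w)$ of species $i$ with rigging less than $p_i(c) - C_1\ell^2 - C_0$ has corigging greater than $C_0$ at every stage.
It therefore survives to $\rc(c)$, which proves the first inequality.
Next, the smallest $m_i(c) - C_1 \ell^2 - C_0$ riggings lie in the common initial segment at every stage.
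So they are the same in $\rc(w)$ and in $\rc(c)$, and in $\rc(c)$ they are at most $p_i(c)$.
This proves the second inequality.
\end{proof}

Now fix an evolution on $\Omega$.
From here on, $\lambda_i$ refers to the site crystal $B$, and $\kappa_i$ is the same quantity for the carrier crystal $B'$.
By Theorem~\ref{thm:known}(1), $\rc([z,z'])$ does not depend on the choice of path.

\begin{dfn}
For a lattice point $z = (x,t)$, let $z_0 = (\min(x,0),t)$.
The \defn{height functions} of the evolution are
\[
E_i(z) = E_i([z_0,z]) - E_i([z_0,0]),
\qquad
d^{(a)}(z) = d^{(a)}([z_0,z]) - d^{(a)}([z_0,0]),
\]
together with
\begin{equation}
\label{eq:mP}
m(z) = \Box E(z), \qquad\qquad P(z) = x\lambda - t\kappa - AE(z).
\end{equation}
\end{dfn}

The heights on $\partial\Omega$ depend only on the labels of the boundary edges.
By Proposition~\ref{prop:additive}, replacing $z_0$ by any $z_* \preceq z_0$ changes $E_i(z)$ by $O(\ell^2)$.
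It follows that for $z \preceq z'$,
\begin{equation}
\label{eq:increments}
(E_i, m_i, P_i)(z') - (E_i, m_i, P_i)(z) = (E_i, m_i, p_i)([z,z']) + O(\ell^2).
\end{equation}
Thus horizontal increments of $m_i$ count the strings in a segment of the state, and vertical increments count the strings carried past a site.

\begin{cor}
\label{cor:no_overtaking}
There is a constant $C$ such that for any two lattice points $z, z'$,
\[
P_i(z) \leq P_i(z') - C\ell^2 \quad \Longrightarrow \quad m_i(z) \leq m_i(z') + C\ell^2 .
\]
\end{cor}

\begin{proof}
Choose $z_- \preceq z, z' \preceq z_+$.
Apply Theorem~\ref{thm:staircase} to a path from $z_-$ to $z_+$ cut at $z$, and to another one cut at $z'$.
Both paths have the same nondecreasing function $n_i$.
Let $c = [z_-,z]$ and $c' = [z_-,z']$, and let $C'$ be the constant of that theorem.
If $p_i(c) \leq p_i(c') - C'\ell^2$, then
\[
m_i(c) \leq n_i\bigl(p_i(c)\bigr) + C'\ell^2 \leq n_i\bigl(p_i(c') - C'\ell^2\bigr) + C'\ell^2 \leq m_i(c') + C'\ell^2 .
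\]
Now use~\eqref{eq:increments}.
\end{proof}

\section{Hydrodynamics using rigged configurations}
\label{sec:hydro}

In this section, we formulate the GHD equations, show that their weak solutions are unique, and derive them from the automaton.

\begin{dfn}
\label{def:weak}
Let $E = (E_i)_{i \in \HH}$ be Lipschitz functions on $\Omega$, and define $m$ and $P$ by~\eqref{eq:mP}.
We call $E$ a \defn{weak solution} of the GHD equations if
\begin{enumerate}[(1)]
\item every $m_i$ and $P_i$ is nondecreasing with respect to $\preceq$;
\item $\sup_i \lvert E_i(z) \rvert < \infty$ for each $z \in \Omega$;
\item $\partial_t m_i \, \partial_x P_i = \partial_x m_i \, \partial_t P_i$ almost everywhere, for every $i$.
\end{enumerate}
\end{dfn}

To recover the familiar form of the equations, introduce the densities and currents of strings and holes:
\[
\rho_i = \partial_x m_i, \qquad \sigma_i = \partial_x P_i, \qquad j_i = -\partial_t m_i, \qquad j_i^{\mathrm h} = -\partial_t P_i .
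\]
Condition~(1) says that these are nonnegative.
Let $\Delta$ denote the increment between two points $z \preceq z'$.
The sequence $\ell \mapsto \Delta E_{\ell}^{(a)}$ is concave and bounded, so~\eqref{eq:inversion} gives
\begin{equation}
\label{eq:E_from_m}
\Delta E_{\ell}^{(a)} = \sum_k \min(\ell,k)\, \Delta m_k^{(a)} .
\end{equation}
In particular, $\Delta E_{\ell}^{(a)}$ increases to a finite limit as $\ell \to \infty$.
When $E(0) = 0$, we may therefore define $E_{\infty}^{(a)} = \lim_{\ell} E_{\ell}^{(a)}$.
A series of monotone functions can be differentiated termwise almost everywhere, so $\sigma = \lambda - K\rho$ and $j^{\mathrm h} = \kappa - Kj$.
Where all $\rho_i + \sigma_i$ are positive, condition~(3) says that $j_i = V_i \rho_i$ and $j_i^{\mathrm h} = V_i \sigma_i$ for a common \defn{effective velocity} $V_i$.
We obtain
\begin{equation}
\label{eq:GHD}
\partial_t \rho_i + \partial_x (V_i \rho_i) = 0,
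\qquad\qquad
\lambda_i V_i = \kappa_i + \sum_{i'} K_{ii'} \rho_{i'} (V_i - V_{i'}).
\end{equation}

\begin{ex}
Take $B = B^{1,1}$ in type $A_2^{(1)}$, with the time evolution $T_{\infty}$.
Then $\lambda_{\ell}^{(1)} = 1$, $\kappa_{\ell}^{(1)} = \ell$, and $\lambda^{(2)} = \kappa^{(2)} = 0$.
The velocities satisfy
\begin{align*}
V_{\ell}^{(1)} & = \ell + \sum_k \min(\ell,k) \Bigl( 2\rho_k^{(1)} \bigl(V_{\ell}^{(1)} - V_k^{(1)}\bigr) - \rho_k^{(2)} \bigl(V_{\ell}^{(1)} - V_k^{(2)}\bigr) \Bigr),
\\ 0 & = \sum_k \min(\ell,k) \Bigl( 2\rho_k^{(2)} \bigl(V_{\ell}^{(2)} - V_k^{(2)}\bigr) - \rho_k^{(1)} \bigl(V_{\ell}^{(2)} - V_k^{(1)}\bigr) \Bigr).
\end{align*}
The strings of $\nu^{(1)}$ are the solitons, and those of $\nu^{(2)}$ encode their colors.
When $\rho^{(2)} = 0$, the first line is the equation of~\cite{FNRW21,CS21}.
\end{ex}

Call a subset of $\RR^2$ a \defn{chain} if $(m - m')(P - P') \geq 0$ for any two of its points $(m,P)$ and $(m',P')$.

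\begin{lemma}
\label{lemma:chain}
Let $m, P \colon \Omega \to \RR$ be Lipschitz and nondecreasing with respect to $\preceq$.
The Jacobian of $(m,P)$ vanishes almost everywhere if and only if the image of $(m,P)$ is a chain.
\end{lemma}

\begin{proof}
Suppose the image is a chain.
At an interior point of differentiability, $(\nabla m \cdot \xi)(\nabla P \cdot \xi) \geq 0$ for all $\xi \in \RR^2$.
This forces the two gradients to be linearly dependent.

Conversely, suppose $m(z) < m(z')$ and $P(z) > P(z')$.
Then $z$ and $z'$ are incomparable, so they are opposite corners of a rectangle whose other corners satisfy $z_- \preceq z, z' \preceq z_+$.
Choose any $m_*$ and $P_*$ with $m(z) < m_* < m(z')$ and $P(z') < P_* < P(z)$.
We have $m < m_*$ on the side from $z_-$ to $z$, and $m > m_*$ on the opposite side.
Likewise $P < P_*$ on the side from $z_-$ to $z'$, and $P > P_*$ on the opposite side.
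By the Poincar\'e--Miranda theorem, the value $(m_*,P_*)$ is attained.
Hence the image has positive area.
By the area formula, the Jacobian is nonzero on a set of positive measure.
\end{proof}

On the half-plane, we call the boundary values \defn{nondegenerate} if
\begin{equation}
\label{eq:nondegenerate}
\lim_{x \to -\infty} (m_i + P_i)(x,0) = -\infty \qquad \text{for all } i.
\end{equation}
For the box-ball system, this holds if the density of balls is bounded above by a constant less than $1/2$.
On the quadrant, all boundary values are regarded as nondegenerate.

\begin{thm}
\label{thm:unique}
A weak solution $E$ with nondegenerate boundary values is determined by them.
More precisely, let $\Gamma_i = (m_i,P_i)(\partial\Omega)$.
Then $E(x,t)$ is the only bounded family of real numbers $(\mathcal{E}_i)_{i \in \HH}$ such that
\begin{equation}
\label{eq:inclusion}
\bigl( (\Box \mathcal{E})_i, \ x\lambda_i - t\kappa_i - (A\mathcal{E})_i \bigr) \in \Gamma_i \qquad \text{for all } i \in \HH .
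\end{equation}
\end{thm}

\begin{proof}
Let $z = (x,t)$ and $Z = m_i + P_i$.
We have $Z(z) \leq Z(x,0)$.
Also $Z(z) \geq Z(y')$ for some $y' \in \partial\Omega$: take $y' = (0,t)$ on the quadrant, and use~\eqref{eq:nondegenerate} on the half-plane.
By continuity, $Z(y) = Z(z)$ for some $y \in \partial\Omega$.
Two points of a chain with the same coordinate sum are equal.
So Lemma~\ref{lemma:chain} gives $(m_i,P_i)(z) = (m_i,P_i)(y)$, and $E(z)$ satisfies~\eqref{eq:inclusion}.

Let $\delta_{\ell} \in \RR^{I_0}$ be the difference of two bounded solutions of~\eqref{eq:inclusion}, with $\delta_0 = 0$.
Since each $\Gamma_i$ is a chain, $(\Box\delta)_i (A\delta)_i \leq 0$.
Sum this over $a \in I_0$, and use the inner product defined by $A$.
We get
\[
2 \lVert \delta_{\ell} \rVert^2 \leq \langle \delta_{\ell}, \delta_{\ell-1} + \delta_{\ell+1} \rangle \leq \lVert \delta_{\ell} \rVert \bigl( \lVert \delta_{\ell-1} \rVert + \lVert \delta_{\ell+1} \rVert \bigr).
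\]
Thus $\ell \mapsto \lVert \delta_{\ell} \rVert$ is convex.
It is also nonnegative, bounded, and zero at $\ell = 0$, so it vanishes identically.
\end{proof}

Now consider a sequence of evolutions indexed by $N$, and rescale their heights by
\[
E_i^N(x,t) = N^{-1} E_i(\lfloor Nx \rfloor, \lfloor Nt \rfloor).
\]
Define $d^{(a),N}$ in the same way.
It suffices that the $N$-th evolution be defined for $\lvert x \rvert, t \leq N^2$.
To include $T_{\infty}$, we allow the widths of some factors of $B'$ to tend to infinity with $N$.
Each $\kappa_i$ is then eventually constant, and we use its eventual value.
We require that the current of balls through the origin be finite:
\begin{equation}
\label{eq:finite_current}
\sup_N \lvert d^{(a),N}(0,t) \rvert < \infty \qquad \text{for all $a$ and $t$}.
\end{equation}
This is automatic if $B'$ is fixed, or if all $v_0^t$ equal $u$.

Our second main result is the hydrodynamic limit.

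\begin{thm}
\label{thm:limit}
Suppose every $E_i^N$ converges pointwise on $\partial\Omega$, and that the limit is nondegenerate.
Then every $E_i^N$ converges locally uniformly on $\Omega$.
The limit is the unique weak solution of the GHD equations with these boundary values, and it is given by~\eqref{eq:inclusion}.
\end{thm}

\begin{proof}
By~\eqref{eq:trivial_bounds} and~\eqref{eq:increments}, there is a constant $C$ independent of $N$ such that
\[
\lvert E_i^N(z) - E_i^N(z') \rvert \leq C\ell \lvert z - z' \rvert + C\ell^2/N .
\]
Also $E_i^N(0) = 0$.
By the Arzel\`a--Ascoli theorem and a diagonal argument, every subsequence has a further subsequence along which all $E_i^N$ converge locally uniformly to Lipschitz functions $E_i$.
We check that $E$ is a weak solution.

Condition~(1) follows from~\eqref{eq:increments}, since multiplicities and vacancy numbers are nonnegative.
For condition~(2), represent the two words in the definition of $E_i^N(z)$ by paths that use vertical edges only on the line $x = 0$.
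Their ball numbers are $O(N)$ by~\eqref{eq:finite_current}, and these bound their charges uniformly in $i$ by~\eqref{eq:trivial_bounds}.
Finally, Corollary~\ref{cor:no_overtaking} shows in the limit that $P_i(z) < P_i(z')$ implies $m_i(z) \leq m_i(z')$.
So the image of $(m_i,P_i)$ is a chain, and Lemma~\ref{lemma:chain} gives condition~(3).

By Theorem~\ref{thm:unique}, all subsequential limits agree.
\end{proof}

Suppose the evolutions are random, with a nonrandom bound in~\eqref{eq:finite_current}, and the boundary values converge in probability.
Passing to almost surely convergent subsequences shows that the conclusion holds in probability.

\begin{ex}
Some condition such as~\eqref{eq:nondegenerate} is needed.
In type $A_2^{(1)}$, take $B = B^{1,1}$ and $B' = B^{2,1}$.
Both $u$ and $f_2 u \in B'$ pass through the vacuum state without changing it or being changed.
An arbitrary sequence of these carriers can therefore arrive from infinity, so the initial state does not determine the currents.
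\end{ex}

\begin{remark}
Let $B'$ be fixed and $\Omega$ be the quadrant.
Then all Lipschitz boundary values that vanish at $0$ and satisfy conditions~(1) and~(2) arise as limits, so the weak solution exists for all of them.
Indeed, let $g$ be the mean slope of $E$ on a short boundary interval.
Replace $g_{\ell}$ by $g_{\min(\ell,L)}$, where $L$ exceeds all widths.
The result still satisfies the inequalities $m \geq 0$ and $p \geq 0$, which now define a rational polytope.
A multiple of a nearby rational point is the list of charges of a rigged configuration with all riggings $0$, and hence of a word.
Concatenate copies of these words using Proposition~\ref{prop:additive}, and refine the approximation slowly as $N \to \infty$.
\end{remark}

The ball densities also converge, provided that the strings of finite length account for all of the balls on the boundary.

\begin{cor}
\label{cor:balls}
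In Theorem~\ref{thm:limit}, let $\Omega$ be the quadrant.
If $d^{(a),N} \to E_{\infty}^{(a)}$ on $\partial\Omega$, then $d^{(a),N} \to E_{\infty}^{(a)}$ on $\Omega$.
\end{cor}

\begin{proof}
Ball numbers are exactly additive.
Apply~\eqref{eq:trivial_bounds} and~\eqref{eq:increments} between $(0,t)$ and $z = (x,t)$ to get
\[
\liminf_N d^{(a),N}(z) \geq E_{\infty}^{(a)}(0,t) + E_{\ell}^{(a)}(z) - E_{\ell}^{(a)}(0,t).
\]
The right side tends to $E_{\infty}^{(a)}(z)$ as $\ell \to \infty$.
The same argument between $z$ and $(x,0)$ gives the matching upper bound.
\end{proof}

We finish this section with the remaining nonexceptional types.
For these, each KR crystal is a virtual crystal inside a tensor product of KR crystals of an \defn{ambient type} $A_{2n-1}^{(1)}$ or $D_{n+1}^{(1)}$.
The rigged configuration of a word is obtained by folding that of its image~\cite{OSS18}.
In particular, each multiplicity $m_{\ell}^{(a)}$ of type $\g$ is one of the ambient multiplicities.

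\begin{cor}
\label{cor:all_types}
Theorem~\ref{thm:limit} and Corollary~\ref{cor:balls} hold for evolutions of every nonexceptional affine type, with the heights and the GHD equations taken in the ambient type.
\end{cor}

\begin{proof}
The virtual embeddings are compatible with tensor products.
They send maximal elements to maximal elements, and crystal operators to fixed products of ambient crystal operators.
Since tensor products of KR crystals are connected, the embeddings intertwine the $R$-matrices; see~\cite[Sec.~2]{OSS18}.
So an evolution of type $\g$ is an evolution of the ambient type, whose site and carrier crystals are tensor products of KR crystals.
\end{proof}

\section{Local equilibrium}
\label{sec:GGE}

In this section, we determine the local statistics of the automaton for product initial measures.
Here $\g$ is again of type $A_n^{(1)}$ or $D_n^{(1)}$, and both $B$ and $B'$ are fixed.
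We state the equilibrium results for $B$; they apply equally to $B'$.

Let $\mu$ be a shift-invariant probability measure on $B^{\ZZ}$.
Let $\Ent_k(\mu)$ be the Shannon entropy of $k$ consecutive sites, and let $S(\mu) = \lim_k \Ent_k(\mu)/k$.
For a function $X$ on words that is additive up to a bounded error, set
\[
\overline{X}(\mu) = \lim_{k \to \infty} \frac{1}{k} \int X(b_k \otimes \cdots \otimes b_1) \, d\mu .
\]
The error at finite $k$ is $O(1/k)$, uniformly in $\mu$.
By Proposition~\ref{prop:additive}, this defines $\overline{E}_i$, $\overline{m}_i$, and $\overline{p}_i$.
As in~\eqref{eq:E_from_m}, the numbers $\overline{E}{}_{\ell}^{(a)}$ increase to $\overline{E}{}_{\infty}^{(a)} = \sum_k k\, \overline{m}_k^{(a)}$, which is at most $\overline{d}{}^{(a)}$.

\begin{dfn}
We call $\theta \in (0,1)^{\HH}$ a \defn{tame filling} if there are $\epsilon > 0$, $h_a > 0$, and $c_a \in \RR$ such that
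\[
-\log \theta_{\ell}^{(a)} = h_a \ell + c_a + O(e^{-\epsilon \ell}).
\]
For such a $\theta$ and a word $c$ with configuration $\nu$, define
\[
W_{\theta}(c) = -\sum_i \bigl( m_i(c) \log \theta_i + p_i(c) \log(1-\theta_i) \bigr) + \sum_a h_a \bigl( d^{(a)}(c) - \lvert \nu^{(a)} \rvert \bigr).
\]
\end{dfn}

Put $g_{\ell}^{(a)} = -\log\theta_{\ell}^{(a)} - h_a\ell$ and $\eta_i = -\log(1-\theta_i)$.
By~\eqref{eq:inversion}, we have $\sum_i g_i m_i = \sum_i (\Box g)_i E_i$.
Hence for $c \in B^{\otimes k}$,
\begin{equation}
\label{eq:W_charges}
W_{\theta}(c) = \sum_i \beta_i E_i(c) + \sum_a h_a d^{(a)}(c) + k \sum_i \eta_i \lambda_i,
\qquad \beta = \Box g - A\eta .
\end{equation}
The $\beta_i$ decay exponentially in $\ell$.
So Proposition~\ref{prop:additive} shows that $W_{\theta}$ is additive up to a bounded error.

For any such function on words in a finite alphabet, the almost additive thermodynamic formalism of Barreira and Mummert~\cite{Bar06,Mum06} gives the following.
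There is a unique shift-invariant measure $\mu_{\theta}$ maximizing $S - \overline{W}_{\theta}$, and it is ergodic.
Up to factors bounded uniformly in $k$, it gives a word $c \in B^{\otimes k}$ the probability $e^{-W_{\theta}(c)}/Z_k$, where $Z_k = \sum_c e^{-W_{\theta}(c)}$.
By~\eqref{eq:W_charges}, this is the Gibbs measure of a linear combination of conserved charges.
We call $\mu_{\theta}$ the \defn{generalized Gibbs ensemble} with filling $\theta$.

Taking densities in~\eqref{eq:W_charges} and reversing the computation gives
\begin{equation}
\label{eq:W_density}
\overline{W}_{\theta} = -\sum_i \bigl( \overline{m}_i \log\theta_i + \overline{p}_i \log(1-\theta_i) \bigr) + \sum_a h_a \bigl( \overline{d}{}^{(a)} - \overline{E}{}_{\infty}^{(a)} \bigr).
\end{equation}

\begin{prop}
\label{prop:entropy}
For every tame $\theta$ and shift-invariant $\mu$, we have $S(\mu) \leq \overline{W}_{\theta}(\mu)$.
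If equality holds, then $\mu = \mu_{\theta}$, and $\mu$ satisfies
\[
\overline{m}_i = \theta_i (\overline{m}_i + \overline{p}_i),
\qquad\qquad
\overline{d}{}^{(a)} = \overline{E}{}_{\infty}^{(a)} .
\]
\end{prop}

\begin{proof}
By the bijection $\Phi$, the crystal $B^{\otimes k}$ has $\prod_i \binom{m_i+p_i}{m_i}$ classical components with a given admissible configuration $\nu$.
Each of them has $k^{O(1)}$ elements.
Since $\nu$ has $O(k)$ boxes, there are $e^{O(\sqrt{k})}$ choices of $\nu$.
Using $d^{(a)} \geq \lvert \nu^{(a)} \rvert$, we find
\[
Z_k \leq k^{O(1)} \sum_{\nu} \prod_i \binom{m_i+p_i}{m_i} \theta_i^{m_i} (1-\theta_i)^{p_i} \leq e^{O(\sqrt{k})},
\]
because every factor of the product is at most $1$.
Jensen's inequality gives $\Ent_k(\mu) - \int W_{\theta} \, d\mu \leq \log Z_k$, and the inequality follows.

Suppose equality holds.
Then $\mu$ maximizes $S - \overline{W}_{\theta}$, so $\mu = \mu_{\theta}$.
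Moreover, $\theta$ minimizes $\theta' \mapsto \overline{W}_{\theta'}(\mu)$ among tame fillings.
Varying one coordinate in~\eqref{eq:W_density} gives the first identity.
Next replace $\theta_{\ell}^{(a)}$ by its square root for all $\ell > L$, which replaces $h_a$ by $h_a/2$.
The first sum in~\eqref{eq:W_density} changes by $o(1)$ as $L \to \infty$, since $\sum_{\ell} \ell\, \overline{m}_{\ell}^{(a)} < \infty$ and the $\overline{p}_i$ are bounded.
Minimality therefore forces $\overline{d}{}^{(a)} \leq \overline{E}{}_{\infty}^{(a)}$, which is the second identity.
\end{proof}

For $h \in \RR_{>0}^{I_0}$, let $\pi_h$ be the probability measure on $B$ proportional to $e^{-h \cdot d}$, where $h \cdot d = \sum_a h_a d^{(a)}$.
Positivity of $h$ is what we mean by a strictly dominant fugacity.
We also write $\pi_h$ for the product measure on $B^{\ZZ}$.
Define
\begin{equation}
\label{eq:product_filling}
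q_{\ell}^{(a)} = \sum_{b \in B^{a,\ell}} e^{-h \cdot d(b)},
\qquad\qquad
\vartheta_{\ell}^{(a)}(h) = e^{-h_a \ell} \prod_{a'} \bigl( q_{\ell}^{(a')} \bigr)^{-A_{aa'}} .
\end{equation}
In type $A_n^{(1)}$, these fillings are the solution of the thermodynamic Bethe ansatz found in~\cite{KLO18}.

\begin{prop}
\label{prop:product}
The filling $\vartheta(h)$ is tame, and $S(\pi_h) = \overline{W}_{\vartheta(h)}(\pi_h)$.
For $h$ in a compact subset of $\RR_{>0}^{I_0}$, we have $\vartheta_i(h) = O(e^{-\epsilon\ell})$ uniformly, for some $\epsilon > 0$.
\end{prop}

\begin{proof}
The characters of KR crystals satisfy the $Q$-system~\cite{HKOTY99,Nak03}.
In our normalization, with $q_0^{(a)} = 1$, it reads
\[
\bigl(q_{\ell}^{(a)}\bigr)^2 = q_{\ell-1}^{(a)} q_{\ell+1}^{(a)} + e^{-h_a \ell} \prod_{a' \sim a} q_{\ell}^{(a')} .
\]
Hence $\vartheta_i \in (0,1)$ and $\eta = \Box \log q$.
We have $1 \leq q_{\ell}^{(a)} \leq \lvert B^{a,\ell} \rvert$, which grows polynomially in $\ell$.
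So $\vartheta_i$ and $\eta_i$ decay exponentially, with the stated uniformity.
The sequence $\log q_{\ell}^{(a)}$ is concave, nonnegative, and $o(\ell)$, so its increments tend to $0$.
By~\eqref{eq:inversion},
\[
\log q_{\ell}^{(a)} = \sum_k \min(\ell,k)\, \eta_k^{(a)} .
\]
This converges exponentially fast as $\ell \to \infty$, so $\vartheta(h)$ is tame.
It also shows that $\sum_i \eta_i \lambda_i = \log \sum_{b \in B} e^{-h \cdot d(b)}$.
Finally, $g = A \log q$ gives $\beta = 0$.
By~\eqref{eq:W_charges}, $e^{-W_{\vartheta(h)}(c)}$ is exactly the $\pi_h$-probability of $c$, which proves the entropy formula.
\end{proof}

For the rest of this section, $\Omega$ is the quadrant.
Let $h \colon \partial\Omega \to \RR_{>0}^{I_0}$ take values in a compact set and be piecewise Lipschitz, with finitely many pieces in each bounded set.
In the $N$-th evolution, we label the boundary edges independently, giving the edge that ends at $Ny$ the law $\pi_{h(y)}$ on $B$ or $B'$.

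\begin{lemma}
\label{lemma:characteristics}
In probability, $E^N$ converges to a nonrandom weak solution $E$, and $d^{(a),N}$ converges to $E_{\infty}^{(a)}$.
For each $i$ and $z$, there is a unique $y_i(z) \in \partial\Omega$ with $P_i(y_i(z)) = P_i(z)$.
The filling
\begin{equation}
\label{eq:local_filling}
\theta_i(z) := \vartheta_i\bigl( h(y_i(z)) \bigr)
\end{equation}
is tame at all but finitely many points of any bounded horizontal or vertical segment.
\end{lemma}

\begin{proof}
Cut the boundary into blocks of length $k$.
Apply Proposition~\ref{prop:additive} and the law of large numbers, and then let $k \to \infty$.
This shows that the boundary heights converge, with derivative $\overline{E}_i(\pi_{h(y)})$ in the direction of $\preceq$.
The convergence claims now follow from Theorem~\ref{thm:limit}, Corollary~\ref{cor:balls}, and Propositions~\ref{prop:entropy} and~\ref{prop:product}.

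By the same propositions, $dm_i = \frac{\vartheta_i(h)}{1 - \vartheta_i(h)} \, dP_i$ along $\partial\Omega$.
Let $\Delta$ denote the increment between distinct points $z \preceq z'$ of $\Omega$.
By~\eqref{eq:inclusion}, there are positive constants such that
\begin{equation}
\label{eq:slopes}
c_i \, \Delta P_i \leq \Delta m_i \leq C e^{-\epsilon \ell} \Delta P_i .
\end{equation}

We claim that $\Delta P_i > 0$.
Let $L = \Box(\lambda \Delta x - \kappa \Delta t)$.
It counts the factors $B^{a,\ell}$ of $B$ and $B'$ with weights $\Delta x$ and $-\Delta t$, so it is nonnegative and not identically zero.
We have $\Box \Delta P = L - A \Delta m$.
If $\Delta P_{\ell}^{(a)} = 0$, then $\Delta m_{\ell}^{(a)} = 0$ by~\eqref{eq:slopes}, and so
\[
\Delta P_{\ell-1}^{(a)} + \Delta P_{\ell+1}^{(a)} + L_{\ell}^{(a)} + \sum_{a' \sim a} \Delta m_{\ell}^{(a')} = 0 .
\]
Every term is nonnegative and hence zero.
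Thus $L_{\ell}^{(a)} = 0$, and $\Delta P$ vanishes at all neighbors of $(a,\ell)$.
Since the Dynkin diagram is connected, $L = 0$, a contradiction.
This proves the claim.
As $(0,t) \preceq z \preceq (x,0)$, the point $y_i(z)$ exists, is unique, and lies between these two boundary points.

Let $P_{\infty}^{(a)} = \lim_{\ell} P_{\ell}^{(a)}$.
When $\ell$ exceeds all widths,~\eqref{eq:E_from_m} gives
\begin{equation}
\label{eq:P_tail}
\Delta P_{\ell}^{(a)} = \Delta P_{\infty}^{(a)} + \sum_{a'} A_{aa'} \sum_{k > \ell} (k-\ell)\, \Delta m_k^{(a')} .
\end{equation}
Suppose $\Delta P_{\infty}^{(a)} = 0$.
Dropping the terms with $a' \neq a$ and using~\eqref{eq:slopes}, we see that $\sup_{k \geq \ell} \Delta P_k^{(a)}$ is at most half of itself for large $\ell$.
This contradicts the claim, so $P_{\infty}^{(a)}$ is strictly increasing too.
Define $y_{\infty}^{(a)}(z)$ accordingly.

On bounded sets, the $P_i$ are bounded uniformly in $i$ by~\eqref{eq:trivial_bounds}.
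So~\eqref{eq:slopes} and~\eqref{eq:P_tail} show that $P_{\ell}^{(a)} - P_{\infty}^{(a)}$ is uniformly exponentially small there.
Along $\partial\Omega$, the derivative of $P_{\infty}^{(a)}$ is the $\pi_h$-mean of $\langle \overline{\alpha}_a^{\vee}, \wt \rangle$.
Every nontrivial $a$-string of the crystal contributes positively to this mean because $h_a > 0$.
Hence the derivative is bounded below by a positive constant.
It follows that $y_{\ell}^{(a)}(z) \to y_{\infty}^{(a)}(z)$ exponentially fast.

By~\eqref{eq:product_filling}, the function $\log \vartheta_{\ell}^{(a)}$ is Lipschitz in $h$ with constant $O(\ell)$.
If $h$ is continuous at $y_{\infty}^{(a)}(z)$, then $\log\theta_{\ell}^{(a)}(z)$ is therefore exponentially close to $\log\vartheta_{\ell}^{(a)}\bigl(h(y_{\infty}^{(a)}(z))\bigr)$.
So $\theta(z)$ is tame unless some $y_{\infty}^{(a)}(z)$ is a discontinuity of $h$.
By strict monotonicity, this happens at finitely many points of a segment.
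\end{proof}

Our last main result says that the state near the macroscopic point $z$ is the GGE with filling $\theta(z)$.

\begin{thm}
\label{thm:local_equilibrium}
Let $t > 0$, let $F \colon B^{\ZZ} \to \RR$ depend on finitely many sites, and let $\phi$ be continuous with compact support in $(0,\infty)$.
Then, in probability,
\[
\frac{1}{N} \sum_{k} \phi(k/N) \, F\Bigl( \bigl(b_{k+k'}^{\lfloor Nt \rfloor}\bigr)_{k'} \Bigr)
\longrightarrow
\int_0^{\infty} \phi(x) \Bigl( \int F \, d\mu_{\theta(x,t)} \Bigr) dx .
\]
\end{thm}

\begin{proof}
Fix $X$ beyond the support of $\phi$.
Let $\gamma_0$ and $\gamma_1$ be the directed paths from $(0,t)$ to $(X,0)$ that turn at $(0,0)$ and at $(X,t)$, respectively.
Consider the form
\[
\omega = -\sum_i \bigl( \log\theta_i \, dm_i + \log(1-\theta_i) \, dP_i \bigr).
\]
By~\eqref{eq:inclusion} and~\eqref{eq:local_filling}, both $m_i$ and $\theta_i$ are functions of $P_i$ alone.
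So the $i$-th summand is a nonnegative piecewise continuous function of $P_i$ times $dP_i$.
Therefore $\int_{\gamma_0} \omega = \int_{\gamma_1} \omega$.

Let $w_0^N$ and $w_1^N$ be the random words along the lattice approximations of $N\gamma_0$ and $N\gamma_1$.
They are related by a bijection made of $R$-matrices, so they have the same Shannon entropy.
The letters of $w_0^N$ are independent.
Propositions~\ref{prop:entropy} and~\ref{prop:product}, with~\eqref{eq:W_density}, then give
\begin{equation}
\label{eq:entropy_conserved}
\lim_N \frac{1}{N} \Ent(w_1^N) = \int_{\gamma_0} S(\pi_{h(y)}) \, \lvert dy \rvert = \int_{\gamma_0} \omega = \int_{\gamma_1} \omega .
\end{equation}

On each of the two sides of $\gamma_1$, extend the word arbitrarily to a two-sided sequence.
Give each edge mass $1/N$, and record its rescaled position together with the law of the sequence as seen from that edge.
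By compactness, these measures converge along a subsequence to a measure $\lvert dz \rvert \otimes \mu_z$, where $\mu_z$ is shift-invariant for almost every $z \in \gamma_1$.
We show that $\mu_z = \mu_{\theta(z)}$.

Cut any part of a side into blocks of length $k$, and average over the $k$ possible offsets.
Letting $N \to \infty$ and then $k \to \infty$, Proposition~\ref{prop:additive} and Lemma~\ref{lemma:characteristics} show that $\overline{E}_i(\mu_z)$ is the derivative of $E_i$ along $\gamma_1$.
Likewise $\overline{d}{}^{(a)}(\mu_z)$ is the derivative of $E_{\infty}^{(a)}$, which equals $\overline{E}{}_{\infty}^{(a)}(\mu_z)$ by monotone convergence.
Hence~\eqref{eq:W_density} gives
\begin{equation}
\label{eq:omega_W}
\int_{\gamma_1} \omega = \int_{\gamma_1} \overline{W}_{\theta(z)}(\mu_z) \, \lvert dz \rvert .
\end{equation}
Next, partition the two sides into intervals $I$, and let $\mu_I$ be the average of $\mu_z$ over $I$.
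The same cutting, with the subadditivity and concavity of entropy, gives
\[
\lim_N \frac{1}{N} \Ent(w_1^N) \leq \sum_I \lvert I \rvert \, \frac{\Ent_k(\mu_I)}{k} .
\]
Refine the partition, and then let $k \to \infty$.
By bounded convergence, the right side tends to $\int_{\gamma_1} S(\mu_z) \, \lvert dz \rvert$.
Together with~\eqref{eq:entropy_conserved} and~\eqref{eq:omega_W}, this yields
\[
\int_{\gamma_1} \bigl( \overline{W}_{\theta(z)}(\mu_z) - S(\mu_z) \bigr) \lvert dz \rvert \leq 0 .
\]
By Proposition~\ref{prop:entropy}, the integrand is nonnegative, and $\mu_z = \mu_{\theta(z)}$ almost everywhere.
In particular, the limit does not depend on the subsequence.

It remains to pass from expectations to convergence in probability.
Let $G(x) = \int F \, d\mu_{\theta(x,t)}$, and let $F_M$ be the average of $M$ consecutive shifts of $F$.
Let $Y_N$ be the sum in the statement.
Replacing $F$ by $F_M$ changes $Y_N$ by $o(1)$.
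So for any continuous $\widetilde{G}$,
\[
\limsup_N \mathbb{E} \Bigl\lvert Y_N - \int \phi\, \widetilde{G} \, dx \Bigr\rvert
\leq \int \lvert \phi(x) \rvert \int \bigl\lvert F_M - \widetilde{G}(x) \bigr\rvert \, d\mu_{\theta(x,t)} \, dx .
\]
By the ergodic theorem, the right side tends to $\int \lvert \phi \rvert \, \lvert G - \widetilde{G} \rvert \, dx$ as $M \to \infty$.
We conclude by letting $\widetilde{G} \to G$ in $L^1(0,X)$.
\end{proof}

Since $R$ preserves weights, it preserves $\pi_h \otimes \pi_h$.
So the carriers that leave a stationary region with law $\pi_h$ are independent with law $\pi_h$.
Accordingly, a \defn{domain wall} is the case where $h = h^+$ on the horizontal part of $\partial\Omega$ and $h = h^-$ on the vertical part.
We obtain the plateau structure predicted in~\cite{KMP20,KMP21}.

\begin{cor}
\label{cor:domain_wall}
For a domain wall, there are speeds $\xi_i \in (0,\infty)$ such that
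\[
\theta_i(x,t) = \begin{cases} \vartheta_i(h^-) & \text{if } x < \xi_i t, \\ \vartheta_i(h^+) & \text{if } x > \xi_i t. \end{cases}
\]
Each sequence $(\xi_{\ell}^{(a)})_{\ell}$ converges.
On an open sector containing none of the rays $x = \xi_i t$, the local state is a single GGE.
If the ray $x = \xi_i t$ bounds such a sector, then $V_i = \xi_i$ on it.
\end{cor}

\begin{proof}
The boundary values are homogeneous of degree $1$, so $E$ is too by Theorem~\ref{thm:unique}.
We have $P_i(0,1) < 0 < P_i(1,0)$.
Thus the strictly increasing function $P_i(\cdot,1)$ has a unique zero $\xi_i > 0$, and~\eqref{eq:local_filling} gives the formula.
As $\ell \to \infty$, these zeros converge to the zero of $P_{\infty}^{(a)}(\cdot,1)$.
On a sector as in the statement, $\theta$ is constant.
By the proof of Theorem~\ref{thm:local_equilibrium}, $\partial_x E = \overline{E}(\mu_{\theta})$ is constant there, so $E$ is linear by homogeneity.
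If $P_i$ vanishes on a bounding ray, then $V_i = -\partial_t P_i / \partial_x P_i = \xi_i$.
\end{proof}

\section{Summary}
\label{sec:summary}

We collect the cases that have been established.
The hydrodynamic limit holds in all nonexceptional affine types, for all site and carrier crystals,
\begin{itemize}
\item on the half-line, for each $T_s$ with $s \leq \infty$ and any initial states whose heights converge;
\item on the half-line with arbitrary incoming carriers whose heights converge, under~\eqref{eq:finite_current}; and
\item on the two-sided lattice and the ring, under~\eqref{eq:nondegenerate} and~\eqref{eq:finite_current}.
\end{itemize}
Condition~\eqref{eq:finite_current} is vacuous for carriers of finite width.

Local equilibrium is proved in types $A_n^{(1)}$ and $D_n^{(1)}$, for carriers of finite width and all $h_a > 0$.
It concerns averages of local observables over macroscopic intervals.
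We do not prove it for $T_{\infty}$, or at a single prescribed site.

The exceptional types are not covered.
However, the only properties of $\Phi$ used in Sections~\ref{sec:strings} and~\ref{sec:hydro} are the weight formula and those listed in Theorem~\ref{thm:known}.
Any bijection with these properties in type $E_{6,7,8}^{(1)}$ would give Theorem~\ref{thm:limit} in that type with the same proof.

\end{document}
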